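\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathpazo}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{fact}[equation]{Fact}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}

\renewcommand{\theenumi}{\alph{enumi}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ff}{\mathfrak{f}}

\title[Hilbert functions that do not lift]
{Level and Gorenstein Hilbert Functions that do not Lift to Reduced Algebras}
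\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Level algebras, Gorenstein algebras, $h$-vectors, sets of points, Macaulay's inverse system}
\subjclass[2020]{Primary: 13D40, 13H10; Secondary: 13E10, 14M05}

\begin{document}

\begin{abstract}
The Hilbert function of any graded Artinian algebra is the $h$-vector of a reduced set of points. We show that this is false within the class of level algebras, and within the class of Gorenstein algebras. In every codimension $r\geq 5$ there are Gorenstein $h$-vectors that belong to no reduced Gorenstein algebra. In every codimension $r\geq 3$ and every type $t\geq 2$ there are level $h$-vectors that belong to no reduced level algebra. This decides the lifting problem for level Hilbert functions for all pairs $(r,t)\neq(4,1)$, in any characteristic. The Gorenstein case follows from an asymptotic unimodality theorem for arithmetically Gorenstein sets of points.
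\end{abstract}

\maketitle

\section{Introduction}

The Hilbert functions of level and Gorenstein algebras have been investigated since the work of Stanley \cite{Sta77}, \cite{Sta78}. Most of the known examples are Artinian and come from Macaulay's inverse system, see \cite{IK99} and \cite{GHMS07}. The level algebras that arise in geometry and combinatorics, on the other hand, are usually reduced. Without the level condition the two settings are numerically the same: the Hilbert function of every graded Artinian algebra is the $h$-vector of a finite set of points \cite{GMR83}. With the level condition, the problem of deciding which Artinian phenomena occur for reduced sets of points was taken up by Geramita, Harima, Migliore and Shin \cite{GHMS07}, and was singled out by Migliore in the introduction of \cite{Mig08}. Its basic numerical form is the following. \emph{Is the Hilbert function of every Artinian level (resp.\ Gorenstein) algebra the $h$-vector of a reduced level (resp.\ Gorenstein) algebra?}

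\vskip 2mm
A good deal of evidence points to a positive answer. Monomial algebras lift to points \cite{Har66}, \cite{GGR86}. So do all Gorenstein $h$-vectors of codimension three \cite{GM97} and, more generally, all SI-sequences \cite{MN03}. Migliore \cite{Mig08} and Boij and Zanello \cite{BZ07} found level sets of points with non-unimodal $h$-vector, and Boij and Iarrobino \cite{BoI09} lifted their reducible families of level algebras to points. Very recently, non-unimodal $h$-vectors were found even for Gorenstein domains \cite{Dom26}. It is known that graded Betti numbers need not lift \cite{EP99}, but we know of no published level Hilbert function that does not. In this paper we prove that the answer is negative for Gorenstein algebras of every codimension $r\geq5$, and for level algebras of every codimension $r\geq3$ and type $t\geq2$.

\vskip 2mm
In Section \ref{Section:Sequences} we define liftable sequences and collect the standard results that we use. In Section \ref{Section:Finite} we study inverse systems supported on a finite scheme. We show that if a liftable sequence is constant over a long range, then it comes from an inverse system supported on a \emph{reduced} finite scheme (Proposition \ref{Prop:ReducedSupport}). This is a variant of a theorem of Bigatti, Geramita and Migliore \cite{BGM94}. We then give inverse systems on curvilinear schemes whose Hilbert functions cannot be obtained from reduced points. This settles the case $t\geq2$ (Proposition \ref{Prop:Level}).

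\vskip 2mm
Section \ref{Section:Gorenstein} treats the Gorenstein case. By \cite{Dom26}, failure of unimodality is not by itself an obstruction to lifting. We show that the size of the failure is one. If the $h$-vector of a reduced Gorenstein algebra of fixed codimension satisfies a fixed quadratic growth bound, then its valleys have depth $O(s)$, where $s$ is the socle degree (Theorem \ref{Thm:Valleys}). The construction of Bernstein and Iarrobino \cite{BeI92} gives Artinian algebras of such growth whose valleys have depth of order $s^2$. The resulting classification is Theorem \ref{Thm:Main}. It covers all pairs $(r,t)$ except $(4,1)$, which we do not treat.

\vskip 2mm
In Section \ref{Section:Examples} we work out a sequence of codimension three and type two whose entries are at most $14$, and we comment on the hypotheses.

\section{Level Sequences and their Liftings}
\label{Section:Sequences}

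Throughout, $K$ is an algebraically closed field of arbitrary characteristic, graded algebras are generated in degree one, and $S=K[x_0,\ldots,x_r]$. We write $H_M(j):=\dim_K M_j$ for a graded module $M$. For a closed subscheme $Y\subseteq\PP^r$ we write $I_Y$ for its saturated ideal and $H_Y:=H_{S/I_Y}$. A \emph{variety} is reduced and irreducible. For an integer $a$ we set $a_+:=\max\{a,0\}$.

Let $B$ be a graded Cohen--Macaulay algebra and let $A$ be its quotient by a linear system of parameters. The \emph{$h$-vector} $h=(h_0,\ldots,h_s)$ of $B$, where $h_s\neq0$, is the Hilbert function of $A$. We call $r=h_1$ the \emph{codimension} and $s$ the \emph{socle degree}. The algebra $B$ is \emph{level} if the socle of $A$ is $A_s$. In this case $t=h_s$ is its \emph{type}, and $B$ is Gorenstein if and only if $t=1$.

\begin{definition}\label{Def:Liftable}
A \emph{level sequence} is the Hilbert function of a graded Artinian level $K$-algebra different from $K$. It is \emph{liftable} if it is the $h$-vector of a reduced graded level $K$-algebra.
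\end{definition}

By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou83}, a general hyperplane section of a reduced subscheme of projective space is reduced, and a general hyperplane section of a variety of dimension at least two is a variety. Hence the quotient of a reduced Cohen--Macaulay algebra of dimension at least two by a general linear form is again reduced. So a level sequence of codimension $r$ is liftable if and only if it is the $h$-vector of a finite set $X\subseteq\PP^r$ such that $S/I_X$ is level. For such a set, $H_X(j)=h_0+\cdots+h_j$.

We first record the cases in which the answer is known to be positive.

\begin{proposition}\label{Prop:Positive}
Every level sequence with $r\leq2$, or with $(r,t)=(3,1)$, is liftable.
\end{proposition}
\begin{proof}
An Artinian monomial ideal lifts to the ideal of a finite set of points with the same graded Betti numbers \cite{Har66}, \cite{GGR86}. This covers $r=1$. Let $r=2$. By the Hilbert--Burch theorem the ideal has $t$ syzygies of degree $s+2$ and generators of degrees $s+2-w_i$ for $i=0,\ldots,t$, where $w_i\geq1$ and $\sum w_i=s+2$. The ideal generated by the monomials $x^{w_0+\cdots+w_{i-1}}y^{w_{i+1}+\cdots+w_t}$, for $i=0,\ldots,t$, has the same Betti numbers. The case $(3,1)$ is in \cite{GM97}; it also follows from \cite[Theorem 4.2]{Sta78} and \cite{MN03}.
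\end{proof}

We will use the following properties of projective varieties.

\begin{fact}\label{Fact:Varieties}
\begin{enumerate}
\item\label{Fact:Bezout} If $Y\subseteq\PP^r$ is the zero set of some forms of degree $d$, then the degrees of the irreducible components of $Y$ add up to at most $d^r$.
\item\label{Fact:Cones} A variety of degree $e$ is the zero set of forms of degree $e$.
\item\label{Fact:Bounds} A variety $Y$ of dimension $n$ has $H_Y(j)\geq\binom{j+n}{n}$. A one-dimensional variety $\Gamma$ of degree $e$ has $H_\Gamma(j)\leq ej+1$.
\item\label{Fact:Finite} For fixed $r$ and $e$, the varieties of degree at most $e$ in $\PP^r$ have only finitely many Hilbert functions.
\end{enumerate}
\end{fact}

For \eqref{Fact:Bezout}, intersect with one form at a time; by B\'ezout's theorem the sum of $\deg(Y')d^{\dim Y'}$ over the components $Y'$ does not increase. For \eqref{Fact:Cones}, use cones over the variety. Part \eqref{Fact:Bounds} follows from Noether normalization and B\'ezout's theorem. Part \eqref{Fact:Finite} holds because the Castelnuovo--Mumford regularity of a variety is bounded in terms of its degree \cite[Corollary 5.3]{CCMPV19}.

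We also need a special case of the theorems of Macaulay and Gotzmann, and Gorenstein duality.

\begin{fact}\cite[Theorems 4.2.10 and 4.3.3]{BH98}\label{Fact:Gotzmann}
Let $J$ be an ideal generated by forms of degree $c$ in a polynomial ring $P$. If $H_{P/J}(c)=c$ and $H_{P/J}(c+1)\geq c$, then $H_{P/J}(j)=c$ for all $j\geq c$.
\end{fact}

\begin{fact}\label{Fact:Duality}
Let $G$ be a graded Artinian Gorenstein algebra of socle degree $\sigma$. For every homogeneous ideal $\mathfrak a$ of $G$ we have $\dim_K(0:_G\mathfrak a)_j=H_{G/\mathfrak a}(\sigma-j)$. In particular $H_G(j)=H_G(\sigma-j)$. If $0\neq f\in G_D$, then $G/(0:_Gf)$ is Gorenstein of socle degree $\sigma-D$.
\end{fact}

\section{Inverse Systems Supported on Finite Schemes}
\label{Section:Finite}

In this section we construct non-liftable sequences of type at least two.

Let $P$ be a polynomial ring and let $\Lambda\subseteq\Hom_K(P_s,K)$ be a subspace of dimension $t>0$. Define an ideal $I$ by
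\[
I_j:=\{f\in P_j:\ \psi(fg)=0\mbox{ for all }\psi\in\Lambda,\ g\in P_{s-j}\}.
\]
Then $P/I$ is level of socle degree $s$ and type $t$. By Macaulay's duality every graded Artinian level quotient of $P$ arises in this way, with $\Lambda=I_s^\perp$ (see \cite{IK99}).

\begin{construction}\label{Con:Finite}
Let $\OO$ be a finite-dimensional commutative $K$-algebra with a linear form $\varphi$ such that the pairing $(a,b)\mapsto\varphi(ab)$ is perfect. Let $V,W\subseteq\OO$ be non-zero subspaces with $1\in V$. A product of subspaces denotes the span of the products of their elements, and $V^0=K\cdot1$. Assume that $V^s=\OO$. A linear surjection $P_1\to V$ induces surjections $P_j\to V^j$, and each $w\in W$ gives the linear form $f\mapsto\varphi(fw)$ on $P_s$. We denote by $A(V,W,s)$ the level algebra defined by these linear forms. It has socle degree $s$ and type $\dim W$. Its Hilbert function $h_j$ is the rank of the pairing $V^j\times V^{s-j}W\to K$. Therefore
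\begin{equation}\label{Eqn:TwoEnds}
h_j=\dim V^j\ \mbox{ if }V^{s-j}W=\OO,\qquad\quad h_{s-j}=\dim V^jW\ \mbox{ if }V^{s-j}=\OO.
\end{equation}
\end{construction}

We use two kinds of algebras $\OO$. The first is $K[x]/(x^c)$, where $\varphi$ is the coefficient of $x^{c-1}$. The second is the algebra $K^Z$ of functions on a finite subset $Z$ of an affine space, where $\varphi$ is the sum of the values. In the second case $V$ will always be the space of restrictions of polynomials of degree at most one. Note that then $V^j=K^Z$ for $j\geq|Z|-1$.

The next proposition says that a liftable sequence with a long constant stretch comes from an algebra of the second kind. The main point is that the set of points lies on a reduced curve of the expected degree. This goes back to \cite{BGM94}; we give a direct argument that is valid in all characteristics.

\begin{proposition}\label{Prop:ReducedSupport}
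Let $h$ be a liftable level sequence of codimension $r$, type $t$ and socle degree $s$. Let $c\geq1$, and suppose that $s\geq c^r+c^2+c$ and that $h_j=c$ for $c\leq j\leq s-c$. Then there are a set $Z$ of $c$ points in $K^{r-1}$ and a subspace $W\subseteq K^Z$ of dimension $t$ such that
\[
\dim V^j=h_j\quad\mbox{and}\quad\dim V^jW=h_{s-j}\qquad\mbox{for }0\leq j\leq c.
\]
In particular, the functions in $W$ have no common zero.
\end{proposition}
\begin{proof}
Let $X\subseteq\PP^r$ be a level set of points with $h$-vector $h$, and let $J\subseteq S$ be the ideal generated by $(I_X)_c$. Let $\ell$ be a general linear form, $P:=S/(\ell)$ and $I:=I_XP$. Then $P/I$ is level with Hilbert function $h$, and $JP$ is generated by $I_c$. By Fact \ref{Fact:Gotzmann}, $H_{P/JP}(j)=c$ for all $j\geq c$. Hence $Z:=\Proj(P/JP)$ is a finite scheme of length $c$.

\vskip 2mm
\noindent{\bf Claim:} $Z$ is reduced.\\
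{\bf Proof of the Claim:} The zero set $Y$ of $J$ has dimension one, because its general hyperplane section is finite and non-empty. Let $c'$ be the sum of the degrees of its one-dimensional components. By Fact \ref{Fact:Varieties}\eqref{Fact:Bezout}, $Y$ has at most $c^r$ isolated points. Since $X$ is reduced, it is contained in the reduced scheme $Y$. So for $j=s-c$, Fact \ref{Fact:Varieties}\eqref{Fact:Bounds} gives
\[
c(j+1)-c^2\leq H_X(j)\leq H_Y(j)\leq c'(j+1)+c^r.
\]
As $j+1>c^r+c^2$, we get $c'\geq c$. The general hyperplane $\ell=0$ meets $Y$ in $c'$ distinct points, and these belong to $Z$. This proves the Claim.

\vskip 2mm
For $j\geq c$ we have $H_Z(j)=c$, so $JP$ agrees in degree $j$ with the ideal $I_Z$ of $Z$ in $P$. In particular $(I_Z)_s\subseteq I_s$. Dehomogenizing with respect to a linear form that has no zero on $Z$, we identify $(P/I_Z)_s$ with $K^Z$. Let $W$ be the orthogonal complement of the image of $I_s$. Then $\dim W=t$ and $P/I=A(V,W,s)$.

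For $j\leq c$ we have $V^{s-j}=K^Z$, so $h_{s-j}=\dim V^jW$ by \eqref{Eqn:TwoEnds}. Taking $j=c$ gives $V^cW=K^Z$. Hence $W$ has no common zero, and \eqref{Eqn:TwoEnds} gives $h_j=\dim V^j$ for $j\leq c$.
\end{proof}

We now examine the functions $\dim V^jW$ on a reduced set $Z$. For a subspace $U\subseteq K^Z$, a subset $Z'\subseteq Z$ and $j\geq0$, we set
\[
\delta^U_{Z'}(j):=|Z'|-\dim\,(V^jU)|_{Z'}.
\]
If $U=K\cdot1$ we write $\varepsilon_{Z'}(j)$ for this number. Part \eqref{Lem:Collinear} of the following lemma is classical, compare \cite[Proposition 1]{EGH96}.

\begin{lemma}\label{Lemma:Defect}
Let $Z''\subseteq Z'\subseteq Z$.
\begin{enumerate}
\item\label{Lem:Collinear} If $|Z'|\leq2j+1$ and $\varepsilon_{Z'}(j)>0$, then $Z'$ contains $j+2$ collinear points.
\item\label{Lem:Convex} If $Z'$ lies on a line, then $\delta^U_{Z'}$ is convex, and $0\leq\delta^U_{Z'}(j-1)-\delta^U_{Z'}(j)\leq\dim U$ for $j\geq1$.
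\item\label{Lem:Residual} Let $L$ be a line, $Z_1=Z\cap L$ and $Z_2=Z\setminus L$. Then for $j\geq1$,
\[
\delta^U_{Z_1}(j)+\delta^U_{Z_2}(j)\ \leq\ \delta^U_Z(j)\ \leq\ \delta^U_{Z_1}(j)+\delta^U_{Z_2}(j-1).
\]
\item\label{Lem:Subset} We have $\delta^U_{Z''}(j)\leq\delta^U_{Z'}(j)\leq\delta^U_{Z''}(j)+|Z'\setminus Z''|$.
\item\label{Lem:Vanishing} If $U$ has no common zero on $Z'$, then $\delta^U_{Z'}(j)=0$ for $j\geq|Z'|-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{Lem:Collinear} Suppose that no $j+2$ points of $Z'$ are collinear, and let $p\in Z'$. List the other points as $q_1,\ldots,q_n$, where $n\leq2j$, so that points on the same line through $p$ are consecutive. Such a line contains at most $j$ of them, so $p,q_i,q_{i+j}$ are never collinear. For $i=1,\ldots,j$ choose a polynomial of degree at most one that is non-zero at $p$ and vanishes at those of $q_i,q_{i+j}$ that exist. The product vanishes on $Z'\setminus\{p\}$ and not at $p$. Hence $\varepsilon_{Z'}(j)=0$.

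\eqref{Lem:Convex} Let $y$ be a coordinate on the line, $M_j:=(V^jU)|_{Z'}$ and $M_{-1}:=0$. For $j\geq0$ we have $M_{j+1}=M_j+yM_j$. So multiplication by $y$ maps $M_j/M_{j-1}$ onto $M_{j+1}/M_j$. The dimensions of these quotients are therefore non-increasing and at most $\dim M_0$.

\eqref{Lem:Residual} The space $V^jU$ embeds in the direct sum of its restrictions to $Z_1$ and $Z_2$. This gives the first inequality. Choose $z\in V$ that vanishes on $Z_1$ and at no point of $Z_2$. The kernel of the restriction of $V^jU$ to $Z_1$ contains $zV^{j-1}U$, which is isomorphic to $(V^{j-1}U)|_{Z_2}$. This gives the second.

\eqref{Lem:Subset} The kernel of the restriction from $Z'$ to $Z''$ has dimension at most $|Z'\setminus Z''|$.

\eqref{Lem:Vanishing} For such $j$ we have $V^j|_{Z'}=K^{Z'}$.
\end{proof}

\begin{proposition}\label{Prop:Level}
Let $r\geq3$ and $t\geq2$. Set $u:=r+t$, $m:=8u$ and $c:=8m$. In $\OO=K[x]/(x^{8m})$ let $f:=x^{4m}+x^{6m}$, and consider the $K$-subspaces
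\[
V:=\langle 1,\ x,\ x^{5m},\ldots,x^{5m+r-3}\rangle,\qquad W:=\langle 1,\ldots,x^{t-2},\ f\rangle
\]
of dimensions $r$ and $t$. For every $s\geq c^r+c^2+c$, the Hilbert function of $A(V,W,s)$ is a level sequence of codimension $r$ and type $t$ that is not liftable.
\end{proposition}
\begin{proof}
Let $h$ be this Hilbert function. Since $V^{c-1}=\OO$ and $1\in W$, \eqref{Eqn:TwoEnds} shows that $h_1=r$, $h_s=t$ and $h_j=c$ for $c\leq j\leq s-c$. It also shows that for $j\leq c$,
\[
\varepsilon(j):=c-h_j=c-\dim V^j,\qquad\delta(j):=c-h_{s-j}=c-\dim V^jW.
\]

\noindent{\bf Claim 1:} The function $\delta$ is affine on the interval $[1,2m-u]$, and
\begin{align}
\varepsilon(j)&=(5m-1-j)+(3m-r+3-j)_+&&\mbox{for }1\leq j\leq5m-1,\label{Eqn:Epsilon}\\
\delta(j)&=(4m-t+1-j)_+&&\mbox{for }2m\leq j\leq c.\label{Eqn:Delta}
\end{align}
{\bf Proof of Claim 1:} Let $j\geq1$. In $\OO$ we have $x^{10m}=x^{5m}f=0$. Hence $V^j$ is spanned by the powers $x^i$ with $0\leq i\leq j$ or $5m\leq i\leq5m+r-4+j$. This gives \eqref{Eqn:Epsilon}. Likewise $V^jW$ is spanned by the three families
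\[
x^i\quad(0\leq i\leq j+t-2),\qquad x^i\quad(5m\leq i\leq5m+u-6+j),\qquad x^if\quad(0\leq i\leq j).
\]
Suppose that $j\leq2m-u$. The exponents in the first family are less than $4m$, and those in the second lie in $[5m,7m)$. For $i<m$, the power $x^{4m+i}$ occurs in $x^if$ and in no other listed element. For $m\leq i\leq j$, the same holds for $x^{6m+i}$, which is non-zero. So the listed elements are linearly independent, and $\dim V^jW=3j+r+2t-5$ is affine in $j$.

Suppose that $j\geq2m$. As $u\geq5$, the second family contains $x^i$ for all $5m\leq i<7m$. Using $x^if$ for $0\leq i<2m$, we see that $V^jW$ contains $x^i$ for all $i\geq4m$. Hence $V^jW$ is spanned by these powers and the first family. This gives \eqref{Eqn:Delta} and proves Claim 1.

\vskip 2mm
Assume now that $h$ is liftable. By Proposition \ref{Prop:ReducedSupport} there are a set $Z$ of $8m$ points and a $t$-dimensional subspace $U\subseteq K^Z$ without common zero such that $\varepsilon_Z=\varepsilon$ and $\delta^U_Z=\delta$ on $[0,c]$.

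\vskip 2mm
\noindent{\bf Claim 2:} There is a line $L$ such that $Z_1:=Z\cap L$ has exactly $5m$ points, and $Z_2:=Z\setminus L$ contains a collinear subset $Z_3$ with $|Z_2\setminus Z_3|\leq r-3$.\\
{\bf Proof of Claim 2:} By \eqref{Eqn:Epsilon}, $\varepsilon(5m-2)=1$. Since $8m\leq2(5m-2)+1$, Lemma \ref{Lemma:Defect}\eqref{Lem:Collinear} gives a line $L$ containing at least $5m$ points of $Z$. It contains no more, because $\varepsilon(5m-1)=0$. Thus $\varepsilon_{Z_1}(j)=(5m-1-j)_+$ and $|Z_2|=3m$. For $j=3m-r+2$ we have $\varepsilon(j)=\varepsilon_{Z_1}(j)+1$, so $\varepsilon_{Z_2}(3m-r+1)>0$ by Lemma \ref{Lemma:Defect}\eqref{Lem:Residual}. Since $3m\leq2(3m-r+1)+1$, the set $Z_2$ contains $3m-r+3$ collinear points. This proves Claim 2.

\vskip 2mm
Write $\delta_a:=\delta^U_{Z_a}$ for $a=1,2,3$. Parts \eqref{Lem:Convex} and \eqref{Lem:Subset} of Lemma \ref{Lemma:Defect} give $\delta_2(j)\geq\delta_3(j)$ and $\delta_2(j-1)\leq\delta_3(j)+t+r-3$. So by part \eqref{Lem:Residual},
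\begin{equation}\label{Eqn:AlmostSum}
0\leq\delta(j)-\delta_1(j)-\delta_3(j)\leq u\qquad\mbox{for }1\leq j\leq c.
\end{equation}
Let $k:=m-u$. For a function $\psi$ on the integers put
\[
\Delta\psi:=\psi(1)-2\psi(k+1)+\psi(2k+1).
\]

\noindent{\bf Claim 3:} $\Delta\delta_1\geq m-5u$.\\
{\bf Proof of Claim 3:} By Lemma \ref{Lemma:Defect}\eqref{Lem:Vanishing}, $\delta_2(j-1)=0$ for $j\geq3m$. Hence $\delta_1(j)=\delta(j)$ for $3m\leq j\leq c$. Consider
\[
g(j):=\delta_1(j)-(4m-t+1-j),\qquad0\leq j\leq4m-t+1.
\]
This function is convex and integer-valued. By \eqref{Eqn:Delta} it vanishes on $[3m,4m-t+1]$, an interval with at least two integers. So $g\geq0$, and $g$ drops by at least one at each step until it reaches zero. Since $\delta_1(0)\leq5m-1$, we have $g(0)\leq m+t-2$, and hence
\[
g(k+1)\leq m+t-2-(k+1)\leq2u.
\]
By Lemma \ref{Lemma:Defect}\eqref{Lem:Convex}, $\delta_1(1)\geq5m-2t$, so $g(1)\geq m-t$. Therefore $\Delta\delta_1=\Delta g\geq m-t-4u$. This proves Claim 3.

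\vskip 2mm
The function $\delta_3$ is convex, so $\Delta\delta_3\geq0$. By \eqref{Eqn:AlmostSum} and Claim 3,
\[
\Delta\delta\geq\Delta\delta_1+\Delta\delta_3-2u\geq m-7u>0.
\]
But $2k+1\leq2m-u$, so $\Delta\delta=0$ by Claim 1. This is a contradiction.
\end{proof}

\section{Hilbert Functions of Reduced Gorenstein Algebras}
\label{Section:Gorenstein}

In this section we prove that the $h$-vector of a Gorenstein set of points of at most quadratic growth is close to being unimodal. Such a set lies on a reduced scheme of bounded degree and of dimension at most three. We show that, up to a small error, its $h$-vector is a sum of Hilbert functions of Gorenstein quotients of integral surfaces. We begin with these quotients.

\begin{lemma}\label{Lemma:Uniform}
Given $r$ and $e$, there is an integer $\lambda=\lambda(r,e)\geq0$ with the following properties.
\begin{enumerate}
\item\label{Lem:Curve} Every one-dimensional variety $\Gamma\subseteq\PP^r$ of degree at most $e$ satisfies $|H_\Gamma(j)-j\deg\Gamma|\leq\lambda$ for all $j\geq0$.
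\item\label{Lem:Section} Let $Y\subseteq\PP^r$ be a variety of degree at most $e$ and dimension at least two, and let $\ell$ be a general linear form. Then $Y':=Y\cap\{\ell=0\}$ is a variety of the same degree, and $I_{Y'}/(I_Y+(\ell))$ has length at most $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a single curve, $H_\Gamma(j)-j\deg\Gamma$ is eventually constant. In \eqref{Lem:Section}, the scheme $Y'$ is a variety by Bertini's theorem. The module in question has finite length, equal to $\sum_j\bigl(H_Y(j)-H_Y(j-1)-H_{Y'}(j)\bigr)$. Both assertions now follow from Fact \ref{Fact:Varieties}\eqref{Fact:Finite}.
\end{proof}

The next proof combines duality with restriction to a general hyperplane, in the manner of \cite{Zan06} and \cite{MNZ08}. It also uses the lemma of Hopf: if $U$ and $U'$ are non-zero finite-dimensional subspaces of a commutative domain over $K$, then
\begin{equation}\label{Eqn:Hopf}
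\dim UU'\geq\dim U+\dim U'-1.
\end{equation}
Indeed, multiplication $\PP(U)\times\PP(U')\to\PP(UU')$ is a linear projection of the Segre variety from a centre disjoint from it, so it is a finite morphism.

\begin{proposition}\label{Prop:Surface}
Let $\Sigma\subseteq\PP^r$ be a two-dimensional variety of degree at most $e$, and let $\lambda=\lambda(r,e)$. Let $G$ be a graded Artinian Gorenstein quotient of $S/I_\Sigma$ of socle degree $\sigma$. Then
\begin{enumerate}
\item\label{Prop:Rise} $H_G(j-1)\leq H_G(j)+4\lambda+1$ for $1\leq j\leq\sigma/2$;
\item\label{Prop:Step} $|H_G(j)-H_G(j-1)|\leq e\sigma+2\lambda$ for all $j$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $Q:=S/I_\Sigma$ and $G=Q/J$, and fix a non-zero form $q\in J$ of least degree. Let $\ell$ be a general linear form. Then $\Gamma:=\Sigma\cap\{\ell=0\}$ is a variety on which $q$ does not vanish identically. Set
\[
T:=S/I_\Gamma,\qquad c_k:=H_{G/\ell G}(k),\qquad\bar c_k:=H_{T/JT}(k).
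\]
By Lemma \ref{Lemma:Uniform}\eqref{Lem:Section} we have $\bar c_k\leq c_k\leq\bar c_k+\lambda$. By Fact \ref{Fact:Duality}, the kernel of $\ell\colon G_{j-1}\to G_j$ has dimension $c_{\sigma+1-j}$. Hence
\begin{equation}\label{Eqn:Difference}
H_G(j)-H_G(j-1)=c_j-c_{\sigma+1-j}.
\end{equation}
For $0\leq k\leq\sigma$ we have $0\leq c_k\leq H_T(k)+\lambda\leq e\sigma+2\lambda$, and $c_k=0$ for all other $k$. This proves \eqref{Prop:Step}.

Let $1\leq j\leq\sigma/2$. If $j<\deg q$, then $G$ agrees with the domain $Q$ up to degree $j$, so $H_G(j-1)\leq H_G(j)$. Suppose that $j\geq\deg q$, and put $k:=\sigma+1-j\geq j$. Since $T$ is a domain in which $q\neq0$, we have $(JT)_j\neq0$. By \eqref{Eqn:Hopf},
\[
\dim\,(JT)_k\geq\dim\,(JT)_j+H_T(k-j)-1.
\]
Together with Lemma \ref{Lemma:Uniform}\eqref{Lem:Curve}, this gives
\[
\bar c_k\leq\bar c_j+H_T(k)-H_T(j)-H_T(k-j)+1\leq\bar c_j+3\lambda+1.
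\]
Therefore $c_k\leq c_j+4\lambda+1$, and \eqref{Prop:Rise} follows from \eqref{Eqn:Difference}.
\end{proof}

\begin{theorem}\label{Thm:Valleys}
Let $r\geq3$ and $d\geq1$. There is a constant $C=C(r,d)$ with the following property. Let $(h_0,\ldots,h_s)$ be the $h$-vector of a reduced graded Gorenstein algebra of codimension $r$, and suppose that
\begin{equation}\label{Eqn:Growth}
h_0+h_1+\cdots+h_d<\binom{d+4}{4},
\end{equation}
where $h_j=0$ for $j>s$. Then $h_i\leq h_j+Cs$ for all $0\leq i\leq j\leq s/2$.
\end{theorem}
\begin{proof}
We may assume that the algebra is $S/I_X$ for a finite set $X\subseteq\PP^r$. Put
\[
e:=d^r,\qquad\lambda:=\lambda(r,e),\qquad D:=e+\lambda,\qquad\eta:=D^{r-2}(s+1).
\]
Let $Y$ be the zero set of $(I_X)_d$, with its reduced structure. Since $I_X$ is radical,
\begin{equation}\label{Eqn:Radical}
I_Y\subseteq I_X.
\end{equation}
Every irreducible component $Y'$ of $Y$ satisfies $H_{Y'}(d)\leq H_X(d)<\binom{d+4}{4}$. So $\dim Y'\leq3$ by Fact \ref{Fact:Varieties}\eqref{Fact:Bounds}. The degrees of all the components add up to at most $e$. Let $Y_1,\ldots,Y_n$ be the components of dimension three, where $0\leq n\leq e$.

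Fix a linear form $y$ that does not vanish identically on any component of $Y$. For each $a$ there is a form $g_a$ of degree $e$ that vanishes on every component of $Y$ other than $Y_a$, and does not lie in $I_{Y_a}$. To obtain it, choose by Fact \ref{Fact:Varieties}\eqref{Fact:Cones} a form of degree $\deg Y'$ in $I_{Y'}\setminus I_{Y_a}$ for each other component $Y'$, and multiply their product by a power of $y$. Set $f_a:=y^\lambda g_a$, a form of degree $D$ that does not lie in $I_{Y_a}$.

The zero set of $(I_X)_d$ and $f_1,\ldots,f_n$ has dimension at most two. As $d\leq D$, the ideal generated by these forms contains a regular sequence $p_1,\ldots,p_{r-2}$ of forms of degree $D$. Now let $\ell$ be a linear form that is general with respect to all these choices, and set
\[
A:=S/(I_X+(\ell)),\qquad\ff:=(f_1,\ldots,f_n)A,\qquad G_a:=A/(0:_Af_a).
\]
The algebra $A$ is Artinian Gorenstein with Hilbert function $h$.

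\vskip 2mm
\noindent{\bf Claim 1:} For each $a$ and all $0\leq i\leq j\leq s/2$,
\[
H_{G_a}(i)\leq H_{G_a}(j)+\theta,\qquad\mbox{where }\theta:=(4\lambda+1)s+D(es+2\lambda).
\]
{\bf Proof of Claim 1:} We may assume that $G_a\neq0$. Then $G_a$ is Gorenstein of socle degree $\sigma:=s-D$. Let $\Sigma_a:=Y_a\cap\{\ell=0\}$. By Lemma \ref{Lemma:Uniform}\eqref{Lem:Section}, this is a two-dimensional variety of degree at most $e$, and $y^\lambda I_{\Sigma_a}\subseteq I_{Y_a}+(\ell)$. Moreover $g_aI_{Y_a}\subseteq I_Y$. By \eqref{Eqn:Radical} we get $f_aI_{\Sigma_a}\subseteq I_X+(\ell)$. Hence $G_a$ is a quotient of $S/I_{\Sigma_a}$, and Proposition \ref{Prop:Surface} applies to it.

If $i+j\leq\sigma$, let $j':=\min\{j,\sigma-j\}$. Then $i\leq j'\leq\sigma/2$ and $H_{G_a}(j')=H_{G_a}(j)$, so the inequality follows from Proposition \ref{Prop:Surface}\eqref{Prop:Rise}. If $i+j>\sigma$, then $j-i=2j-(i+j)<D$, and it follows from Proposition \ref{Prop:Surface}\eqref{Prop:Step}. This proves Claim 1.

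\vskip 2mm
\noindent{\bf Claim 2:} $\dim_K(0:_A\ff)_j\leq\eta$ for all $j$.\\
{\bf Proof of Claim 2:} The algebra $A/\ff$ is a quotient of $S/(p_1,\ldots,p_{r-2},\ell)$. This complete intersection is a free module of rank $D^{r-2}$ over a polynomial ring in two linear forms. So $H_{A/\ff}(k)\leq D^{r-2}(k+1)\leq\eta$ for $0\leq k\leq s$. Claim 2 now follows from Fact \ref{Fact:Duality}.

\vskip 2mm
\noindent{\bf Claim 3:} For all $j$,
\[
\sum_{a=1}^nH_{G_a}(j)-n\eta\ \leq\ h_j\ \leq\ \sum_{a=1}^nH_{G_a}(j)+\eta.
\]
{\bf Proof of Claim 3:} The kernel of the natural map $A\to\bigoplus_aG_a$ is $0:_A\ff$. So Claim 2 gives the upper bound.

For $a\neq b$ the product $f_af_b$ vanishes on $Y$, so it is zero in $A$ by \eqref{Eqn:Radical}. Thus $f_aA$ is annihilated by every $f_b$ with $b\neq a$, and $\sum_{b<a}f_bA$ is annihilated by $f_a$. It follows that
\[
f_aA\cap\sum_{b<a}f_bA\subseteq0:_A\ff.
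\]
Adding the ideals $f_aA\cong G_a(-D)$ one at a time and using Claim 2, we obtain
\[
h_j=h_{s-j}\geq\dim_K\ff_{s-j}\geq\sum_{a=1}^nH_{G_a}(s-D-j)-n\eta.
\]
Finally $H_{G_a}(s-D-j)=H_{G_a}(j)$. This proves Claim 3.

\vskip 2mm
By Claims 1 and 3, $h_i\leq h_j+e\theta+(e+1)\eta$ for $0\leq i\leq j\leq s/2$. Since $s\geq1$, both $\theta$ and $\eta$ are bounded by $s$ times a constant that depends only on $r$ and $d$.
\end{proof}

Theorem \ref{Thm:Valleys} fails for Artinian algebras. The examples come from the construction of Bernstein and Iarrobino \cite{BeI92}, which applies the trivial extension used by Stanley \cite{Sta78} to a level algebra of codimension three and type two. We compute the entries that we need.

\begin{proposition}\label{Prop:Gorenstein}
For all $r\geq5$ and $m\geq1$ there is a graded Artinian Gorenstein algebra of codimension $r$ and socle degree $s=34m$ whose Hilbert function satisfies
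\[
h_j\leq(r-2)\binom{j+2}{2}\ \mbox{ for all }j\geq0,\qquad\quad h_{14m}-h_{17m}\geq5m^2-16m-1.
\]
For fixed $r$ and all sufficiently large $m$, this sequence is not liftable.
\end{proposition}
\begin{proof}
Let $i:=14m$ and $N:=\binom{i+1}{2}$. Let $Z$ be the union of two general sets of $N$ points in $K^2$, and let $W\subseteq K^Z$ be spanned by the characteristic functions of the two sets. Each set imposes independent conditions on polynomials of degree at most $i-1$, so $V^{i-1}W=K^Z$. Also $\dim V^j=\min\{2N,\binom{j+2}{2}\}$. Since
\[
\binom{14m+2}{2}\leq2N=196m^2+14m\leq\binom{20m+2}{2},
\]
we have $\dim V^i=\binom{i+2}{2}$ and $V^{s-i}=K^Z$.

Let $R:=A(V,W,s-1)$. By \eqref{Eqn:TwoEnds}, $R$ is level of codimension three and type two, and
\[
H_R(i)=\binom{i+2}{2},\qquad H_R(s-i)=2N.
\]
The description of $H_R$ as a rank also gives $H_R(j)\leq\binom{j+2}{2}$ and $H_R(s-j)\leq2\binom{j+1}{2}$ for all $j\geq0$.

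The trivial extension $R\ltimes\Hom_K(R,K)(-s)$ is Gorenstein of socle degree $s$. It is generated in degree one because $R$ is level, and it has codimension five. Adding the $s$-th divided power of a new variable to the Macaulay dual generator raises the Hilbert function by one in the degrees $1,\ldots,s-1$. After doing this $r-5$ times we obtain a Gorenstein algebra of codimension $r$ with
\[
h_j=H_R(j)+H_R(s-j)+r-5\qquad\mbox{for }0<j<s.
\]
The bound on $h_j$ follows, and
\[
h_{14m}-h_{17m}\geq\binom{14m+2}{2}+2N-2\binom{17m+2}{2}=5m^2-16m-1.
\]

For $d=4r$ we have $h_0+\cdots+h_d\leq(r-2)\binom{d+3}{3}<\binom{d+4}{4}$. If $h$ is liftable, then Theorem \ref{Thm:Valleys} gives $5m^2-16m-1\leq34m\,C(r,4r)$. This holds for only finitely many $m$.
\end{proof}

Putting these results together, we obtain the classification.

\begin{theorem}\label{Thm:Main}
Let $K$ be an algebraically closed field. Let $r\geq2$ and $t\geq1$, with $(r,t)\neq(4,1)$. The following are equivalent:
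\begin{enumerate}
\item the Hilbert function of every graded Artinian level $K$-algebra of codimension $r$ and type $t$ is the $h$-vector of a reduced graded level $K$-algebra;
\item $r=2$ or $(r,t)=(3,1)$.
\end{enumerate}
When these conditions fail, there are infinitely many non-liftable level sequences of codimension $r$ and type $t$.
\end{theorem}
\begin{proof}
If (b) holds, apply Proposition \ref{Prop:Positive}. Otherwise either $r\geq3$ and $t\geq2$, or $r\geq5$ and $t=1$. In these cases Propositions \ref{Prop:Level} and \ref{Prop:Gorenstein}, respectively, give non-liftable sequences of arbitrarily large socle degree.
\end{proof}

\section{Examples and Remarks}
\label{Section:Examples}

The parameters in Proposition \ref{Prop:Level} were chosen to handle all $r$ and $t$ at once. For the smallest codimension and type, the same method gives a sequence with small entries.

\begin{example}\label{Example:Small}
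Let $\OO=K[x]/(x^{14})$, $V=\langle1,x,x^9\rangle$ and $W=\langle1,x^7+x^{10}\rangle$. For $s\geq14^3+14^2+14$, the algebra $A(V,W,s)$ has the Hilbert function
\[
h=(1,3,5,7,9,11,12,13,14,14,\ldots,14,14,13,12,11,8,5,2).
\]
We show that $h$ is not liftable. Otherwise Proposition \ref{Prop:ReducedSupport} gives a set $Z$ of $14$ points and a two-dimensional space $U\subseteq K^Z$ without common zero, with the following values:
\[
\begin{array}{c|ccccccccc}
j&0&1&2&3&4&5&6&7&8\\ \hline
\varepsilon_Z(j)&13&11&9&7&5&3&2&1&0\\
\delta^U_Z(j)&12&9&6&3&2&1&0&0&0
\end{array}
\]
We use Lemma \ref{Lemma:Defect}. Since $\varepsilon_Z(7)>0=\varepsilon_Z(8)$, some line meets $Z$ in a set $Z_1$ of exactly nine points. Let $Z_2$ consist of the other five points, and put $\delta_a:=\delta^U_{Z_a}$.

As $\delta_2(4)=0$, we have $\delta_1(5)=1$ and $\delta_1(6)=0$. By convexity $\delta_1(3)\geq3=\delta^U_Z(3)$, so $\delta_2(3)=0$. Since $\varepsilon_Z(4)=5>4=\varepsilon_{Z_1}(4)$, we have $\varepsilon_{Z_2}(3)>0$. Hence $U|_{Z_2}$ cannot be spanned by a single function, and $\delta_2(0)=3$.

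Now $9=\delta^U_Z(1)\leq\delta_1(1)+\delta_2(0)$ gives $\delta_1(1)\geq6$. So $\delta_1$ drops by at least five in the four steps from $j=1$ to $j=5$. By convexity $\delta_1(0)-\delta_1(1)\geq2$, whence $\delta_1(0)\geq8$. Thus $U|_{Z_1}$ is spanned by one function, and $\delta_1(5)\geq9-6=3$. This is a contradiction.
\end{example}

\begin{remark}
The algebras in Proposition \ref{Prop:Level} and Example \ref{Example:Small} have the weak Lefschetz property. Indeed, let $c=\dim\OO$, and consider multiplication from degree $j$ to degree $j+1$ by the linear form that corresponds to $1\in V$. For $j\leq s-c$ it is the inclusion $V^j\subseteq V^{j+1}$, and for $j\geq c-1$ it is surjective. This contrasts with the Gorenstein case, where the Hilbert function of an algebra with the weak Lefschetz property is an SI-sequence, and so is liftable by \cite{MN03}.
\end{remark}

\begin{remark}
A reduced algebra over a perfect field stays reduced over the algebraic closure. So the non-liftability statements hold over every perfect field. The algebras of Proposition \ref{Prop:Level} are defined over every field, and those of Proposition \ref{Prop:Gorenstein} over every infinite field.
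\end{remark}

\begin{remark}
The constant in Theorem \ref{Thm:Valleys} comes from Fact \ref{Fact:Varieties}\eqref{Fact:Finite}, and we have not made it explicit. In particular, we do not decide whether the original sequence of \cite{BeI92} is liftable. Our arguments say nothing about the pair $(r,t)=(4,1)$. By \cite{MN03}, a non-liftable sequence for this pair could not be an SI-sequence.
\end{remark}

\end{document}
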